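\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\aG}{\alpha(G)}
\newcommand{\bad}{\textsf{``bad advice''}}
\newcommand{\Assign}{\textsf{Assign}}
\newcommand{\Trial}{\textsf{Trial}}
\newcommand{\Main}{\textsf{Count-Triangles}}
\newcommand{\alg}[1]{\begin{center}\fbox{\parbox{0.95\linewidth}{#1}}\end{center}}

\title{A simple testable algorithm for approximately counting triangles\\ in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

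\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of estimating the number of triangles $t$ in an $m$-edge graph, given a bound $\ta$ on its arboricity that may be false. Eden, Rubinfeld and Vasilyan solved it in expected time $O^*(m\ta/t+m/t^{2/3})$ by an algorithm that is unlikely either to reject a true bound or to return an inaccurate estimate.

We give a short, self-contained proof of their theorem. The main step is to assign each triangle to the edge on which a random search for a triangle takes longest, relative to the degree of the edge. This gives an estimator that is unbiased and has small variance on every graph. The arboricity affects only its cost, so the advice can be tested by counting steps. The proof needs no heavy or light edges and no search for $t$. It also reduces the hidden $\mathrm{poly}(1/\eps,\log n)$ factor to $O(1/\eps^2)$.
\end{abstract}

\section{Introduction}

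The number of triangles is among the most studied graph parameters in the area of sublinear algorithms. For a graph $G$ with $n$ vertices, $m$ edges and $t$ triangles, it can be approximated within a factor of $1\pm\eps$ in time\footnote{The notation $O^*(\cdot)$ suppresses factors polynomial in $1/\eps$ and $\log n$, while $O(\cdot)$ suppresses only absolute constants. In run-time bounds, $t$ stands for $\max\{t,1\}$.} $O^*(m^{3/2}/t)$ in the augmented query model, which allows local queries and uniform edge samples~\cite{ELRS,AKK}. If the arboricity $\aG$ is promised to be at most $\ta$, the time drops to $O^*(m\ta/t)$~\cite{ERS20,BCM}, but a false promise may then cause a wrong answer.

Eden, Rubinfeld and Vasilyan~\cite{ERV}, henceforth ERV, showed that the promise can be treated as untrusted advice, at an additive cost of $O^*(m/t^{2/3})$. Their algorithm is \emph{testable}: it may refuse to answer when the advice is false, but it is unlikely to answer incorrectly.

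\subsection{Our Contribution}

We give a simpler proof of the main theorem of ERV~\cite[Theorem~1.1]{ERV}, in the following slightly stronger form.

\begin{theorem}[Testable triangle counting]\label{thm:main}
There is an algorithm that, given augmented query access to a graph $G$, its number of edges $m$, a positive integer $\ta$, and parameters $\eps\in(0,1)$ and $\delta\in(0,1/2]$, returns either \bad{} or a number $\hat t$. For every $G$ and $\ta$, its expected run-time and query complexity are
\[
O\left(\left(\frac{m\ta}{t}+\frac{m}{t^{2/3}}\right)\frac{\log(1/\delta)}{\eps^2}\right),
\]
and the following hold.
\begin{itemize}
\item (Completeness) If $\aG\le\ta$, the probability that it returns \bad{} is at most $\delta$.
\item (Soundness) The probability that it returns a number $\hat t\notin(1\pm\eps)t$ is at most $\delta$.
\end{itemize}
\end{theorem}

As in ERV, one can dispense with the advice by trying successive powers of two.

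\begin{corollary}[Instance-adaptive triangle counting]\label{cor:adaptive}
Given augmented query access to $G$ and the values $m,\eps,\delta$, one can compute a number that lies in $(1\pm\eps)t$ with probability at least $1-\delta$, in expected time $O^*\big((m\aG/t+m/t^{2/3})\log(1/\delta)\big)$.
\end{corollary}

\paragraph{Optimality of the bound.}
Both terms are necessary in general~\cite{ERS20,BCM,ERV}. We do not revisit these lower bounds, or the results of ERV on streaming and on edge counting.

\subsection{Overview of the algorithm}

\textbf{The ERV algorithm.}
A few edges may lie in most of the triangles, so the number of triangles on a random edge can have a large variance. To control it, ERV guess $t$ and use the guess and the advice to set two thresholds, one on the degree of an edge and one on its number of triangles. A randomized procedure, which must answer consistently across calls, classifies edges as heavy or light. Triangles with no light edge are discarded. One test of the advice certifies that few triangles are lost, and a second one bounds the degrees in a stored sample of edges. The algorithm then resamples these edges by degree to obtain an estimate. Finally, the guess is removed by the search theorem of~\cite{ERS18}, which requires a separate analysis of guesses that are too large. To our knowledge, this is the only earlier proof of the theorem.

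\medskip\noindent
\textbf{The new algorithm.}
Let $d(e)$ be the smaller degree of an endpoint of $e$, and let $t(e)$ be the number of triangles on $e$. A random neighbor of that endpoint closes a triangle with probability $t(e)/d(e)$. Hence the waiting time for a triangle, divided by $d(e)$, has mean $1/t(e)$. We draw this quantity \emph{once} for each edge of a triangle, and assign the triangle to the edge with the largest value. The proof then has three steps.
\begin{enumerate}
\item \textbf{Accuracy.} No triangle is discarded, so counting the triangles assigned to a random edge gives an unbiased estimator. An edge with many triangles rarely beats an edge with few, which bounds the variance on every graph.
\item \textbf{Cost.} Each of the $t(e)$ triangles on $e$ waits $d(e)/t(e)$ expected steps at $e$. The factor $t(e)$ cancels, leaving $\sum_e d(e)\le 2m\aG$. As a result, one sample of the estimator has constant expected cost under correct advice. We reject if the average cost ever exceeds a fixed constant.
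\item \textbf{Stopping.} The estimator does not use $t$. We add up independent samples until their sum crosses a non-increasing boundary. By monotonicity, it suffices to apply Chebyshev's inequality at two points in time.
\end{enumerate}

\subsection{Additional related work}

\paragraph{Assigning triangles to edges.}
Favoring the edge with the fewest triangles is a known idea. Eden, Ron and Seshadhri~\cite{ERS20} and Bera and Seshadhri~\cite{BS} implement versions of it using thresholds, leaving some triangles unassigned. Kallaugher, McGregor, Price and Vorotnikova~\cite{KMPV} use it in adjacency-list streams, where an $O(t^{4/3})$ bound on the sum of squared edge loads gives space $O^*(m/t^{2/3})$. Claim~\ref{clm:lambda} is a variant of their bound. Sampling a number of neighbors proportional to $d(e)$ follows~\cite{Ses,ELRS,AKK}.

\paragraph{Waiting times and stopping rules.}
Karp, Luby and Madras~\cite{KLM} use a waiting time to estimate the reciprocal of a count in their algorithm for DNF counting, with a similar cancellation in the cost. Stopping when a running sum crosses a level is the method of Dagum, Karp, Luby and Ross~\cite{DKLR}. What we add is the assignment of triangles by waiting times, and the resulting reduction of the advice test to a step count.

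\subsection{Organization}
Section~\ref{sec:prelim} describes the model and three classical facts. Section~\ref{sec:triangles} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:adaptive}. The only results we use without proof are the inequalities of Chebyshev and Hoeffding.

\section{Preliminaries}\label{sec:prelim}

\subsection{The augmented query model}
The input is a simple graph $G=([n],E)$ with $m\ge1$ edges. In one step, an algorithm may ask for the degree $d(v)$ of a vertex, for the $i$th neighbor of a vertex, whether two vertices are adjacent, or for an independent uniformly random edge. Arithmetic operations and random choices have unit cost.

\subsection{Notations and useful inequalities}
The \emph{arboricity} $\aG$ is the least number of forests into which $E$ can be partitioned. For an edge $e=\{u,v\}$, let $d(e)=\min\{d(u),d(v)\}$, and let $t(e)$ be the number of triangles containing $e$. Thus $\sum_e t(e)=3t$. We identify a triangle $\Delta$ with its set of three edges.

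\begin{fact}[Chiba and Nishizeki~\cite{CN}]\label{fact:CN}
$\sum_{e\in E}d(e)\le 2m\aG$.
\end{fact}
\begin{proof}
Root the trees in each of the $\aG$ forests, and bound $d(e)$ by the degree of the child endpoint of $e$. A vertex has at most one parent per forest, so the sum is at most $\aG\sum_v d(v)$.
\end{proof}

\begin{fact}\label{fact:span}
A graph with $k$ edges has at most $k^{3/2}$ triangles.
\end{fact}
\begin{proof}
A vertex $v$ lies in at most $\min\{k,d(v)^2\}\le d(v)\sqrt k$ triangles. Summing over $v$ counts each triangle three times and gives at most $2k^{3/2}$.
\end{proof}

The last fact is the classical maximal form of Markov's inequality.

\begin{fact}\label{fact:max}
If $W_1,W_2,\ldots$ are i.i.d.\ and non-negative with finite mean, then for every $c>0$,
\[
\Pr[\,W_1+\dots+W_r>cr\text{ for some }r\,]\le \EX[W_1]/c .
\]
\end{fact}
\begin{proof}
Fix $L$, and let $A_r$ be the event that $r$ is the largest index in $[L]$ with $W_1+\dots+W_r>cr$. Permuting $W_1,\ldots,W_r$ does not change $A_r$, so
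$\EX[W_1\mathbf 1_{A_r}]=\EX\big[\frac{W_1+\dots+W_r}{r}\mathbf 1_{A_r}\big]\ge c\Pr[A_r]$.
Sum over the disjoint events $A_1,\ldots,A_L$ and let $L\to\infty$.
\end{proof}

\section{The Triangles Approximation Algorithm}\label{sec:triangles}

We start with one structural claim. We then present an algorithm with constant error probability, derive Theorem~\ref{thm:main} from its guarantees, and prove these guarantees.

\subsection{Preliminaries for triangle counting}

For a triangle $\Delta$, let $\lambda(\Delta)=\min_{e\in\Delta}t(e)$.

\begin{claim}\label{clm:lambda}
In every graph, $\sum_\Delta\lambda(\Delta)\le 9t^{4/3}$.
\end{claim}
\begin{proof}
Order the triangles so that $\lambda(\Delta_1)\ge\dots\ge\lambda(\Delta_t)$. By Fact~\ref{fact:span}, the first $j$ triangles together have at least $j^{2/3}$ distinct edges. Each of these edges has $t(e)\ge\lambda(\Delta_j)$, so $j^{2/3}\lambda(\Delta_j)\le 3t$. The claim follows because $\sum_{j=1}^t j^{-2/3}\le\int_0^t x^{-2/3}\,dx=3t^{1/3}$.
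\end{proof}

We measure the cost of the algorithm in terms of the following constant-time operation.

\begin{definition}[Probing an edge]
To \emph{probe} an edge $e=\{u,v\}$ with $d(u)\le d(v)$, choose a uniformly random neighbor $w$ of $u$. If $w$ is adjacent to $v$, the probe \emph{finds} the triangle on $u,v,w$. Each triangle containing $e$ is therefore found with probability exactly $1/d(e)$.
\end{definition}

\subsection{The algorithm}

Every probe and every procedure call uses fresh randomness. In particular, two calls to \Assign{} on the same triangle need not agree.

\alg{$\Assign(\Delta)$
\begin{enumerate}
\item For each $e\in\Delta$, probe $e$ until some triangle (possibly $\Delta$) is found. Let $Z_e$ be the number of these probes divided by $d(e)$.
\item Return the edge $e\in\Delta$ with the largest $Z_e$, breaking ties lexicographically.
\end{enumerate}}

\alg{$\Trial(m,\ta)$
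\begin{enumerate}
\item Sample a uniform edge $e$, and write $d(e)/\ta=q+\theta$ with $q$ an integer and $0\le\theta<1$. Let $k=q+1$ with probability $\theta$, and $k=q$ otherwise.
\item Probe $e$ a total of $k$ times.\label{step:probe}
\item For each of these probes that finds a triangle $\Delta$, call $\Assign(\Delta)$. Let $X$ be the number of calls that return $e$.\label{step:assign}
\item Return $Y=m\ta X$.
\end{enumerate}}

\alg{$\Main(m,\ta,\eps)$
\begin{enumerate}
\item Let $K=\lceil 10^5/\eps^2\rceil$ and $S_0=0$. Define $b(r)=\max\{Km\ta,\ (Km)^{3/2}/\sqrt r\}$ for $r>0$.
\item For $r=1,\ldots,2Km\ta$:
\begin{enumerate}
\item Let $S_r=S_{r-1}+\Trial(m,\ta)$. If during this call the number of probes made since the start of the algorithm exceeds $160r$, stop at once and return \bad.
\item If $S_r\ge b(r)$, return $\hat t=S_r/r$.
\end{enumerate}
\item Return $\hat t=0$.
\end{enumerate}}

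\begin{theorem}\label{thm:const}
\Main{} satisfies Theorem~\ref{thm:main} for $\delta=1/20$.
\end{theorem}

The general case follows by the usual median argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \Main{} independently $\ell=\lceil25\ln(1/\delta)\rceil$ times. Return \bad{} if at least half of the runs do, and otherwise return the median of the numbers obtained. Say that a run \emph{errs} if it rejects correct advice or returns a number outside $(1\pm\eps)t$. Each run errs with probability at most $1/10$. By Hoeffding's inequality, fewer than $\ell/4$ runs err, except with probability $e^{-2(0.15)^2\ell}\le\delta$. In that event correct advice is not rejected. Moreover, a median is only taken over more than $\ell/2$ numbers, so a majority of them, and hence their median, lie in $(1\pm\eps)t$.
\end{proof}

\subsection{Analyzing procedures \textsf{Assign} and \textsf{Trial}}

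Let $p(e,\Delta)$ be the probability that $\Assign(\Delta)$ returns $e$, and let $a(e)=\sum_{\Delta\ni e}p(e,\Delta)$. Clearly $a(e)\le t(e)$. Since \Assign{} returns exactly one edge, $\sum_e a(e)=t$.

\begin{claim}\label{clm:load}
In every graph, $\sum_e a(e)^2\le 27t^{4/3}$.
\end{claim}
\begin{proof}
Let $e$ and $f$ be distinct edges of a triangle $\Delta$. A probe of $e$ finds a triangle with probability $t(e)/d(e)$, so $\EX[Z_e]=1/t(e)$. A union bound over the first $\lfloor z\,d(f)\rfloor$ probes of $f$ gives $\Pr[Z_f\le z]\le z\,t(f)$ for every $z\ge0$. Since $Z_e$ and $Z_f$ are independent,
\[
p(e,\Delta)\le\Pr[Z_f\le Z_e]\le \EX[Z_e]\,t(f)=t(f)/t(e).
\]
The bound $p(e,\Delta)\le t(f)/t(e)$ is trivial for $f=e$, so $t(e)\,p(e,\Delta)\le\lambda(\Delta)$. By Claim~\ref{clm:lambda},
\[
\sum_e a(e)^2\le\sum_e t(e)\,a(e)=\sum_\Delta\sum_{e\in\Delta}t(e)\,p(e,\Delta)\le3\sum_\Delta\lambda(\Delta)\le27t^{4/3}.\qedhere
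\]
\end{proof}

\begin{claim}\label{clm:trial}
Let $Y$ be the output of \Trial, and let $W$ be its number of probes, including those made by \Assign. For every $G$ and $\ta$,
\[
\EX[Y]=t,\qquad \EX[Y^2]\le m\ta t+27mt^{4/3},\qquad \EX[W]\le 8\aG/\ta .
\]
\end{claim}
\begin{proof}
Given $e$ and $k$, the variable $X$ is binomial with parameters $k$ and $a(e)/d(e)$. Also, $\EX[k\mid e]=d(e)/\ta$ and $\EX[k(k-1)\mid e]=q(q-1)+2q\theta\le(d(e)/\ta)^2$. Hence
\[
\EX[X\mid e]=a(e)/\ta\qquad\text{and}\qquad\EX[X(X-1)\mid e]\le a(e)^2/\ta^2 .
\]
Averaging over $e$ gives $\EX[Y]=\sum_e a(e)=t$ and $\EX[Y^2]\le m\ta t+m\sum_e a(e)^2$. Claim~\ref{clm:load} now gives the second bound.

Step~\ref{step:probe} makes $\frac1{m\ta}\sum_e d(e)$ probes in expectation. The expected number of times it finds a given triangle $\Delta$ is $\sum_{e\in\Delta}\frac1m\cdot\frac{d(e)}{\ta}\cdot\frac1{d(e)}=\frac3{m\ta}$. The expected number of probes in Step~\ref{step:assign} is therefore
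\[
\frac3{m\ta}\sum_\Delta\sum_{e\in\Delta}\frac{d(e)}{t(e)}=\frac3{m\ta}\sum_{e:\,t(e)>0}d(e).
\]
Altogether $\EX[W]\le\frac4{m\ta}\sum_e d(e)\le8\aG/\ta$, by Fact~\ref{fact:CN}.
\end{proof}

\subsection{Correctness and run-time of \textsf{Count-Triangles}}

We now prove Theorem~\ref{thm:const}. Draw in advance an infinite sequence of independent, uninterrupted trials, with outputs $Y_i$ and probe counts $W_i$, and let the algorithm follow this sequence until it halts. Then $S_r=Y_1+\dots+Y_r$ is defined for every $r$, whether or not the advice is rejected.

\subsubsection{Proof of Completeness}
The algorithm returns \bad{} only if $W_1+\dots+W_r>160r$ for some $r$. If $\aG\le\ta$, then $\EX[W_1]\le8$ by Claim~\ref{clm:trial}, so by Fact~\ref{fact:max} this happens with probability at most $1/20$.\qed

\subsubsection{Proof of Soundness}
If $t=0$, the only number the algorithm can return is $0$. Assume $t\ge1$, and set
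\[
Q=\max\left\{\frac{m\ta}{t},\frac{m}{t^{2/3}}\right\},\qquad \rho=KQ,\qquad \eta=\eps/5 .
\]
Then $1\le Q\le m\ta$ by Fact~\ref{fact:span}, and $\mathrm{Var}[Y_i]\le28Qt^2$ by Claim~\ref{clm:trial}. The line $r\mapsto rt$ meets the boundary at $\rho$. That is, $b(\rho)=\rho t$, because
\[
\frac{b(\rho)}{\rho t}=\max\left\{\frac{m\ta/t}{Q},\ \Big(\frac{m/t^{2/3}}{Q}\Big)^{3/2}\right\}=1 .
\]
Let $r_-=\lfloor(1-\eta)\rho\rfloor$ and $r_+=\lceil(1+\eta)\rho\rceil$. As $\eta\rho\ge1$, both lie in $(1\pm2\eta)\rho$. For each $r\in\{r_-,r_+\}$, Chebyshev's inequality gives
\[
\Pr\big[\,|S_r-rt|\ge\eta\rho t\,\big]\le\frac{2\rho\cdot28Qt^2}{(\eta\rho t)^2}=\frac{56}{\eta^2K}<\frac1{40}.
\]
Thus, with probability at least $19/20$,
\begin{equation}\label{eq:good}
(1-3\eta)\rho t<S_{r_-}<\rho t<S_{r_+}<(1+3\eta)\rho t .
\end{equation}

Let $N$ be the first $r$ with $S_r\ge b(r)$, and suppose that~\eqref{eq:good} holds. Since $S_r$ is non-decreasing, $b$ is non-increasing and $b(\rho)=\rho t$, we have $r_-<N\le r_+$. In particular $N\le2\rho\le2Km\ta$, so the algorithm returns either \bad{} or $S_N/N$. Finally, $(1-\eta)\rho<N\le(1+2\eta)\rho$ and $S_{r_-}\le S_N\le S_{r_+}$. Since $\eta\le1/5$, it follows that
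\[
(1-\eps)t\le\frac{1-3\eta}{1+2\eta}\,t\le\frac{S_N}{N}\le\frac{1+3\eta}{1-\eta}\,t\le(1+\eps)t ,
\]
as required.\qed

\subsubsection{Run-time bound}
If the algorithm starts $r$ trials, it makes at most $160r+1$ probes and takes $O(r)$ time, regardless of the advice. For $t=0$, the bound follows from $r\le2Km\ta$. For $t\ge1$ we have $r\le N$, so it suffices to bound $\EX[N]$.

Split the trials into consecutive blocks of length $r_+$. By~\eqref{eq:good}, the outputs in a block sum to more than $\rho t=b(\rho)$ with probability at least $1/2$, independently of the other blocks. At the end of the first such block, $S_r>b(\rho)\ge b(r)$. Hence $\EX[N]\le2r_+=O(Q/\eps^2)$. This completes the proof of Theorem~\ref{thm:const}.\qed

\subsection{From testable counting to instance-adaptive counting}

\begin{proof}[Proof of Corollary~\ref{cor:adaptive}]
For $j=0,1,2,\ldots$, run the algorithm of Theorem~\ref{thm:main} with advice $2^j$ and error parameter $\delta'=\delta/(2\log_2(4m))\le1/8$, and output the first number returned. Let $j_0=\lceil\log_2\aG\rceil$. Since $\aG\le m$, we have $j_0+1\le\log_2(4m)$. The output is accurate unless some run $j\le j_0$ returns an inaccurate number or run $j_0$ rejects. This has probability at most $(j_0+2)\delta'\le\delta$.

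Let $B$ be the bound of Theorem~\ref{thm:main} on the expected time of run $j_0$. Each earlier run also takes expected time at most $B$. By completeness, run $j_0+i$ is reached with probability at most $8^{-i}$, and it then takes expected time at most $2^iB$. The total is $O((j_0+1)B)$, which gives the stated bound because $2^{j_0}\le2\aG$.
\end{proof}

\end{document}
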